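# The sharp sparsity threshold for sparse convex optimization, at an accelerated rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ have condition number $\kappa$. Axiotis and Sviridenko showed that $O(\kappa\log(1/\varepsilon))$ gradient steps find an $O(\kappa s)$-sparse point whose value is at most $\varepsilon$ above that of the best $s$-sparse point. The best known explicit sparsity bound is $(2\kappa-1)s$, due to Liu and Barber. We obtain sparsity $\lceil\kappa s\rceil$ in $O(\sqrt\kappa\log(\kappa/\varepsilon))$ steps. If $f$ is well conditioned only on sparse vectors, we obtain sparsity $\lceil(1+\delta)\kappa s\rceil$ at the same rate for any fixed $\delta>0$. We prove unconditionally that $\kappa s$ is the exact threshold: below it, no first-order algorithm has dimension-free query complexity. The results extend to rank constraints.

## 1. Introduction

Let $f:\mathbb R^n\to\mathbb R$ be differentiable, let $1\le s\le k\le n$ be integers, and let $x^*$ be an unknown $s$-sparse vector. We seek a $k$-sparse $x$ with
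$$f(x)\le f(x^*)+\varepsilon. \tag{1}$$
The standard assumption is
$$\frac\alpha2\|x-y\|^2\le f(x)-f(y)-\langle\nabla f(y),x-y\rangle\le\frac\beta2\|x-y\|^2, \tag{2}$$
where $0<\alpha\le\beta$. Put $\kappa=\beta/\alpha$. We say that (2) holds *globally* if it holds for all $x,y$, and *at level $K$* if it holds for all $K$-sparse $x,y$.

In the *matrix case*, $f$ is defined on real matrices, $\|\cdot\|$ is the Frobenius norm, and "$k$-sparse" means "of rank at most $k$".

### Previous results

- Iterative hard thresholding (IHT) achieves (1) with $k=O(\kappa^2s)$ in $O(\kappa\log(1/\varepsilon))$ iterations [JTK14].
- The main theorem of Axiotis and Sviridenko [AS22] gives $k=O(\kappa s)$ in $O(\kappa\log(1/\varepsilon))$ iterations, under global or restricted conditioning. Its proof takes $k\ge(128\kappa+192)s$. For matrices they obtain rank $O(s(\kappa+\log(1/\varepsilon)))$.
- The best constant we know of is due to Liu and Barber [LB20]. Assuming (2) at level $k$, they achieve (1) for $k>(2\kappa-1)s$, for both vectors and matrices. Their bound is $O(\kappa\log(1/\varepsilon))$ iterations when $k$ exceeds this threshold by a constant factor. They also show that $2\kappa-1$ is optimal for the iterates of any scheme that alternates a gradient step of size $1/\beta$ with a thresholding operator.
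- Lin, Mirrokni and Woodruff [LMW26] rule out polynomial-time algorithms with $k=O(\kappa^{1-\gamma}s)$ for least squares, for every fixed $\gamma>0$. They assume a version of the Small-Set Expansion Hypothesis.

### New results

Let $H_k$ keep the $k$ entries of largest magnitude, or the top $k$ singular components. Write $\ln_+=\max(\ln,0)$ and
$$G=\|H_k\nabla f(0)\|^2/(2\beta).$$
The point $-H_k\nabla f(0)/\beta$ has value at most $f(0)-G$. So either it already satisfies (1), or $G\le f(0)-f(x^*)$.

All our algorithms are deterministic. An iteration uses one gradient, at most one function value, and $O(n)$ further arithmetic operations. In the matrix case it uses $O(1)$ singular value decompositions instead.

**Theorem 1 (exact threshold, accelerated).** Suppose (2) holds globally and $k\ge\kappa s$. For vectors and for matrices, a $k$-sparse point satisfying (1) can be found in
$$1+\left\lceil\sqrt{8\kappa}\,\ln_+\frac{48\kappa^2G}{\varepsilon}\right\rceil$$
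iterations.

**Theorem 2 (restricted conditioning, accelerated).** Let $0<\delta\le1$ and $k\ge(1+\delta)\kappa s$. Suppose (2) holds at level $K$, where $K=k$ for vectors and $K=2k$ for matrices. Then a $k$-sparse point satisfying (1) can be found in
$$O\!\left(\delta^{-2}\sqrt\kappa\,\log\Big(2+\frac{\kappa G}{\delta\varepsilon}\Big)\right)$$
iterations. All queries are $K$-sparse, and the algorithm uses neither $s$ nor $f(x^*)$.

**Theorem 3 (restricted conditioning, exact threshold).** Suppose (2) holds at level $k$ and $k\ge\kappa s$. For vectors and for matrices, $T\ge1$ iterations find a $k$-sparse $x$ with
$$f(x)\le f(x^*)+\frac\beta2\|x^*\|^2\min\left\{\frac1T,\ \Big(1-\frac1\kappa+\frac sk\Big)^T\right\}.$$

**Theorem 4 (lower bound).** Let $s\le k<\kappa s$, and put $\delta=1-k/(\kappa s)$ and $p=\delta^2/(600\kappa)$. Let $f^*$ denote the minimum of $f$ over $s$-sparse points. Consider a randomized algorithm that queries $(f,\nabla f)$ at no more than $N$ arbitrary points. Suppose that for every $f$ satisfying (2) globally with $\alpha=1$ and $\beta=\kappa$, it outputs with probability at least $1/2$ a $k$-sparse $x$ with
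$$f(x)\le f^*+\frac\delta2\,(f(0)-f^*).$$
Then
$$N+1\ge\frac12\left(\frac{p^2n}{es}\right)^{\lceil ps\rceil}.$$
The same holds for $n\times n$ matrices.

Theorems 1 and 2 improve both the sparsity and the iteration count in the main theorem of [AS22], at the same cost per iteration. The restricted hypothesis of [AS22] implies that of Theorem 2 for $k=\lceil(1+\delta)\kappa s\rceil$. Theorem 3 and the vector case of Theorem 2 use exactly the conditioning hypothesis of [LB20].

Theorems 1 and 4 show that dimension-free query complexity is possible if and only if $k\ge\kappa s$. For fixed $\kappa$ and $\delta$, and $s$ a small constant fraction of $n$, Theorem 4 gives $N=2^{\Omega(n)}$.

The rate is also optimal. Take a function of the first $s$ coordinates and add $\frac\alpha2\sum_{i>s}x_i^2$. The global minimizer is then $s$-sparse. For large $s$, the classical lower bound $\Omega(\sqrt\kappa\log(1/\varepsilon))$ for deterministic methods [NY83] therefore applies, whatever $k$ is. Theorem 1 matches it up to the factor $\kappa^2$ inside the logarithm.

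**Scope.** Under restricted conditioning, we obtain acceleration only with slack $\delta>0$. Theorem 4 concerns oracle access, not explicitly given least-squares problems. The slower algorithm of [AS21] has a sparsity bound in terms of smoothness along 2-sparse directions, which can be smaller than $\beta$. We do not treat that parameter.

### The idea

We iterate with a shrinkage operator but output a hard-thresholded gradient step. This separation avoids the barrier of [LB20].

To see where $\kappa s$ comes from, consider a minimizer of $f+\lambda\|\cdot\|_1$. Its $f$-value exceeds $f(x^*)$ by at most $s\lambda^2/(2\alpha)$. If it has $k$ nonzero entries, one unpenalized gradient step on those entries gains $k\lambda^2/(2\beta)$. These two quantities are equal at $k=\kappa s$.

Theorem 1 uses the support norm of [AFS12]. Theorem 2 uses Nesterov's acceleration with a decreasing $\ell_1$ penalty. The idea that such continuation keeps the iterates sparse comes from [XZ13] and its accelerated version [LX14]. Those papers solve $\ell_1$-penalized least squares under sparse recovery assumptions, rather than problem (1).

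## 2. Preliminaries

In Sections 2–5 we divide $f$ and $\varepsilon$ by $\beta$, so that **$\beta=1$ and $\alpha=1/\kappa$**. This preserves $G/\varepsilon$.

Let $\sigma_1(x)\ge\sigma_2(x)\ge\cdots$ be the absolute entries or the singular values of $x$, and let $\|x\|_1=\sum_i\sigma_i(x)$. Soft thresholding $S_\lambda$ replaces each $\sigma_i$ by $(\sigma_i-\lambda)_+$. Define
$$z(y)=y-\nabla f(y),\qquad L_y(x)=f(y)+\langle\nabla f(y),x-y\rangle,\qquad M_y(x)=L_y(x)+\tfrac12\|x-y\|^2.$$
Up to an additive constant, $M_y(x)=\frac12\|x-z\|^2$ with $z=z(y)$. Hence:

- $H_kz$ minimizes $M_y$ over $k$-sparse points.
- $S_\lambda z$ minimizes the 1-strongly convex function $M_y+\lambda\|\cdot\|_1$.
- $S_\lambda H_kz$ minimizes $M_y+\lambda\|\cdot\|_1$ over $k$-sparse points.

For vectors these are coordinatewise calculations. The matrix statements follow from the standard inequality $\|x-z\|\ge\|\sigma(x)-\sigma(z)\|$. Direct calculation also gives
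$$M_y(S_\lambda H_kz)-M_y(H_kz)=\frac12\sum_{i\le k}\min(\sigma_i(z),\lambda)^2. \tag{3}$$

Finally, for every $x$,
$$\|x^*\|_1-\|x\|_1\le\sqrt s\,\|x-x^*\|. \tag{4}$$
Indeed, $\|\cdot\|_1$ has a subgradient of Euclidean norm at most $\sqrt s$ at $x^*$. For vectors take the sign vector, and for matrices take $UV^\top$ from the compact SVD.

## 3. Proof of Theorem 3

Start at $y_0=0$ and iterate
$$z_t=z(y_t),\qquad \tau_t=\sigma_k(z_t),\qquad y_{t+1}=S_{\tau_t}z_t.$$
Output the best of $H_kz_0,\dots,H_kz_{T-1}$.

Each $y_{t+1}=S_{\tau_t}H_kz_t$ is $k$-sparse. Put $d_t=\|y_t-x^*\|$ and $M=M_{y_t}$. By (2) and (3),
$$f(H_kz_t)\le M(y_{t+1})-k\tau_t^2/2.$$
Strong convexity of $M+\tau_t\|\cdot\|_1$, together with (4), gives
$$M(y_{t+1})\le M(x^*)+\tau_t\sqrt s\,d_{t+1}-d_{t+1}^2/2.$$
By (2), $M(x^*)\le f(x^*)+(1-\alpha)d_t^2/2$. Since $\tau\sqrt s\,d-k\tau^2/2\le sd^2/(2k)$, we obtain
$$f(H_kz_t)-f(x^*)\le\frac{1-\alpha}2d_t^2-\frac{1-s/k}2d_{t+1}^2.$$

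Let $\chi=1-\alpha+s/k\in(0,1]$. Then $1-\alpha\le\chi(1-s/k)$. Multiplying by $\chi^{-t-1}$ and telescoping gives
$$\sum_{t<T}\chi^{-t-1}\big(f(H_kz_t)-f(x^*)\big)\le d_0^2/2.$$
The weights sum to at least $\max(T,\chi^{-T})$, which proves the theorem. ∎

## 4. Proof of Theorem 1

Let $\Psi(w)=\frac12\|H_sw\|^2$, and let $\Omega$ be its convex conjugate. Thus $\Omega$ is half the squared $s$-support norm [AFS12].

Since $\Psi\le\frac12\|\cdot\|^2$, we have $\Omega(x)\ge\frac12\|x\|^2$. Equality holds for $s$-sparse $x$, because then $\langle w,x\rangle\le\|H_sw\|\,\|x\|$. Put $a=\alpha/2$ and
$$F(x)=\Big(f(x)-\frac a2\|x\|^2\Big)+a\,\Omega(x).$$
The first summand is $a$-strongly convex and 1-smooth. Moreover, $F\ge f$ and $F(x^*)=f(x^*)$.

For vectors,
$$\Psi(w)=\max\Big\{\tfrac12\sum_i\pi_iw_i^2:\ \pi\in[0,1]^n,\ \sum_i\pi_i=s\Big\}, \tag{5}$$
and $\partial\Psi(w)$ consists of the vectors $(\pi_iw_i)_i$ with $\pi$ a maximizer.

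### One IHT step rounds the minimizer without loss

**Lemma 5.** If $y$ minimizes $F$ and $k\ge\kappa s$, then $M_y(H_kz(y))\le f(x^*)$.

*Proof.* If $y$ is $k$-sparse, then
$$M_y(H_kz(y))\le M_y(y)=f(y)\le F(y)\le F(x^*)=f(x^*).$$
So assume it is not.

Put $g=-\nabla f(y)$ and $w=y+g/a$. Optimality says $w\in\partial\Omega(y)$, or equivalently $y\in\partial\Psi(w)$.

For matrices, Lewis's theorem on unitarily invariant convex functions [L95] says that $y$ and $w$ then have a simultaneous ordered SVD, with $\sigma(y)\in\partial\Psi(\sigma(w))$. In these bases $g$ is diagonal too. Each minimization below is solved by truncating the SVD of a diagonal matrix. It therefore suffices to treat vectors.

Flip signs and permute coordinates so that $w\ge0$ and $y_1\ge y_2\ge\dots\ge0$. Then $y_{k+1}>0$. Write $y_i=\pi_iw_i$ with $\pi$ a maximizer in (5), and let $\omega=\sigma_s(w)$. We have $\pi_i=1$ if $w_i>\omega$, and $\pi_i=0$ if $w_i<\omega$. Consequently:

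- If $y_i>0$, then $w_i=\max(y_i,\omega)$ and $g_i=a(\omega-y_i)_+$.
- If $y_i=0$, then $w_i\le\omega$.
- Fewer than $s$ indices have $w_i>\omega$, and they come first. Thus $\sum_{i>k}y_i\le\omega\sum_i\pi_i=s\omega$.

For $c\in\{\alpha,1\}$ and $j\le k$, let
$$Q(c,j)=\min_{x\ j\text{-sparse}}\Big\{-\langle g,x-y\rangle+\frac c2\|x-y\|^2\Big\}.$$
The minimum is attained at $H_j(y+g/c)$. The numbers $cy_i+g_i=(c-a)y_i+aw_i$ are nonnegative. They are nonincreasing and at least $a\omega$ on the support of $y$, and at most $a\omega$ off it. So we may keep the first $j$ coordinates, and
$$Q(c,j)=-\sum_{i\le j}\frac{g_i^2}{2c}+\sum_{i>j}\Big(g_iy_i+\frac c2y_i^2\Big).$$

Now $M_y(H_kz(y))=f(y)+Q(1,k)$, while $f(x^*)\ge f(y)+Q(\alpha,s)$ by (2). We have
$$Q(1,k)-Q(\alpha,s)=\frac12\Big(\kappa\sum_{i\le s}g_i^2-\sum_{i\le k}g_i^2\Big)-a\sum_{s<i\le k}w_iy_i+a(\kappa-1)\sum_{i>k}y_i^2.$$
The first term is nonpositive, because $0\le g_1\le\dots\le g_k$ and $k\ge\kappa s$. The other two terms sum to at most
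$$-a(k-s)\omega y_k+a(\kappa-1)s\omega y_k=a\omega y_k(\kappa s-k)\le0.\qquad∎$$

### The algorithm

Run the accelerated proximal gradient method on $F$ from $u_{-1}=u_0=0$:
$$\tilde u_t=u_t+\frac{1-\sqrt a}{1+\sqrt a}(u_t-u_{t-1}),\qquad u_{t+1}=\operatorname{prox}_{a\Omega}\big((1+a)\tilde u_t-\nabla f(\tilde u_t)\big).$$
Output $H_kz(u_T)$. If $s$ is unknown, use $\lfloor k/\kappa\rfloor$ in its place.

The proximal map is known [MPS14]. If $u$ is $s$-sparse, then $\operatorname{prox}_{a\Omega}(u)=u/(1+a)$. Otherwise its entries are $\pi_iu_i/(\pi_i+a)$, where
$$\pi_i=\min\{1,(\nu|u_i|-a)_+\}$$
and $\nu$ solves $\sum_i\pi_i=s$. This is a monotone piecewise linear equation with at most $2n$ breakpoints, so repeated median selection solves it in $O(n)$ operations. For matrices, apply the same map to the singular values.

### Error analysis

Let $y$ minimize $F$. The standard guarantee for this method [B17, Theorem 10.42] is
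$$F(u_T)-F(y)\le(1-\sqrt a)^T\Big(F(0)-F(y)+\frac a2\|y\|^2\Big).$$
Convexity and Fenchel's inequality give
$$F(x)\ge f(0)+\langle\nabla f(0),x\rangle+a\Omega(x)\ge f(0)-G/a.$$
Thus $\frac a2\|y\|^2\le F(0)-F(y)\le G/a$. With $D=\sqrt{2G}/a$, strong convexity yields
$$\|y\|\le D,\qquad d:=\|u_T-y\|\le\sqrt2\,D\,e^{-T/\sqrt{8\kappa}}.$$

The map $z(\cdot)$ is 1-Lipschitz, being the gradient of the convex 1-smooth function $\frac12\|\cdot\|^2-f$. Also, $\|H_k\cdot\|$ is a norm dominated by $\|\cdot\|$. Hence $\bar x=H_kz(y)$ satisfies
$$\|\bar x\|\le\|H_kz(0)\|+\|y\|\le2D.$$

The function $M_{u_T}-M_y$ is affine with gradient $z(y)-z(u_T)$, and its value at $y$ is at most $d^2/2$. Since $\|\bar x-y\|\le3D$, Lemma 5 gives
$$f(H_kz(u_T))\le M_{u_T}(\bar x)\le f(x^*)+\frac{d^2}2+3Dd\le f(x^*)+6D^2e^{-T/\sqrt{8\kappa}}.$$
As $6D^2=48\kappa^2G$, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Here we know nothing about $f$ at dense points. The main task is to show that the momentum iterates stay sparse until a good output has been found.

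### The algorithm

Set
$$\rho=\frac\delta{30},\qquad\theta=\frac{1-\rho}{\sqrt\kappa},\qquad\eta=\frac{\rho^2\theta}2,\qquad q=1-(1-\theta)(1-\eta),$$
$$\lambda_t=(1-\eta)^t\sqrt{\frac{2\kappa G}{\rho^3k}},\qquad T=\left\lceil\frac1{2\eta}\ln_+\frac{\kappa G}{\rho^3\varepsilon}\right\rceil.$$
Start with $x_{-1}=x_0=0$. For $t=0,\dots,T$:

1. Set $y_t=x_t+\dfrac{(1-\theta)(1-q)}{1-\theta q}(x_t-x_{t-1})$. Stop if $y_t$ is not $K$-sparse.
2. Compute $z_t=y_t-\nabla f(y_t)$ and record the candidate $H_kz_t$.
3. Set $x_{t+1}=S_{\lambda_t}z_t$.

Output the recorded candidate with the smallest value of $f$.

### The invariant

For the analysis, subtract a constant so that $f(x^*)=0$. If some candidate has value at most $0$, we are done. **Assume that every recorded candidate has positive value.**

Let $\phi=\max(f,0)$, $L_t=L_{y_t}$ and $M_t=M_{y_t}$. Whenever iteration $t$ records a candidate, every $k$-sparse $u$ satisfies $M_t(u)\ge M_t(H_kz_t)\ge f(H_kz_t)>0$. Together with (2), this gives
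$$L_t(u)+\frac\alpha2\|u-y_t\|^2\le\phi(u)\le M_t(u)\qquad\text{for all $k$-sparse }u. \tag{6}$$

Define
$$F_t=\phi+\lambda_t\|\cdot\|_1,\qquad r_t=\lambda_t\sqrt k,\qquad c=(1-\eta)\theta^2,\qquad v_t=x_{t-1}+\frac{x_t-x_{t-1}}\theta.$$
The parameters satisfy
$$\alpha-c\ge\rho\alpha,\qquad\theta q\le\alpha,\qquad\nu:=\sqrt{\frac s{ck}}\le1-5\rho. \tag{7}$$
The first two inequalities follow from $\theta^2=(1-\rho)^2\alpha$ and $q\le\theta(1+\rho^2/2)$. For the third, $(1+\delta)^{-1/2}\le1-\delta/4$ gives $\nu\le(1-7.5\rho)/(1-\rho)^2\le1-5\rho$.

We prove the following by induction on $t$.

**(A$_t$)** The points $x_{t-1}$ and $x_t$ are $k$-sparse. For vectors, the union of their supports has at most $k$ elements.

**(B$_t$)** For every $k$-sparse $u$,
$$2\big(F_t(x_t)-F_t(u)\big)+c\|v_t-u\|^2\le\rho^2r_t^2.$$

Statement (A$_t$) implies that $y_t$ is $K$-sparse, so the algorithm does not stop early at iteration $t$.

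Statement (A$_0$) is trivial. By (6) and (7), the left side of (B$_0$) is at most
$$2\sqrt{2G}\,\|u\|-(\alpha-c)\|u\|^2\le2\kappa G/\rho=\rho^2r_0^2.$$
Now assume both statements up to $t$. Write $\lambda=\lambda_t$ and $r=r_t$.

### Step 1: the momentum is small

By the definitions of $y_t$ and $v_t$,
$$y_t-x_t=\frac{\theta(1-q)}{1-\theta q}(v_t-x_t). \tag{8}$$
The coefficient is at most $\theta(1-\eta)\le\sqrt c$. Taking $u=x_t$ in (B$_t$) gives
$$\|y_t-x_t\|\le\rho r. \tag{9}$$

### Step 2: the truncated proximal point has small model value

Let $P=M_t+\lambda\|\cdot\|_1$ and $w=S_\lambda H_kz_t$. Since $w$ minimizes $P$ over $k$-sparse points, (6) and (9) give
$$F_t(w)\le P(w)\le P(x_t)\le F_t(x_t)+\rho^2r^2/2.$$
Combining the last inequality with (B$_t$), every $k$-sparse $u$ satisfies
$$2\big(P(x_t)-F_t(u)\big)+c\|v_t-u\|^2\le2\rho^2r^2. \tag{10}$$
Taking $u=w$ yields
$$P(x_t)-P(w)\le\rho^2r^2,\qquad\sqrt c\,\|v_t-w\|\le\sqrt2\rho r. \tag{11}$$

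Next take $u=x^*$ in (10), and put $d=\sqrt c\,\|v_t-x^*\|$. Using $P(w)\le P(x_t)$, (4), (11) and $\lambda\sqrt s=\nu r\sqrt c$, we obtain
$$\begin{aligned}
2M_t(w)&\le2\rho^2r^2+2\lambda\sqrt s\,\|w-x^*\|-d^2\\
&\le2\rho^2r^2+2\nu r(\sqrt2\rho r+d)-d^2\\
&\le(\nu+\sqrt2\rho)^2r^2\le(1-3.5\rho)^2r^2.
\end{aligned} \tag{12}$$

### Step 3: the next iterate is sparse

Since $M_t(H_kz_t)>0$, (3) and (12) give
$$\sum_{i\le k}\min(\sigma_i(z_t),\lambda)^2<(1-3.5\rho)^2\,k\lambda^2. \tag{13}$$
In particular $\sigma_k(z_t)<\lambda$, so $x_{t+1}=w$ is $k$-sparse. This proves (A$_{t+1}$) for matrices.

Also, $P$ is 1-strongly convex with minimizer $x_{t+1}$, so (11) gives
$$\|x_{t+1}-x_t\|\le\sqrt2\rho r. \tag{14}$$

### Step 4: for vectors, consecutive supports have a small union

This is immediate for $t=0$, so let $t\ge1$. Apply (9) at $t$ and $t-1$, and (14) at $t-1$. Since $\eta\le1/1800$,
$$\|y_t-y_{t-1}\|\le\rho r+(1+\sqrt2)\frac{\rho r}{1-\eta}\le3.5\rho r.$$

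Let $h$ be the restriction of $z_{t-1}-z_t$ to $\operatorname{supp}x_t$. By (A$_t$), the point $y_t+h$ is $k$-sparse. Hence (6) and (2) give
$$\begin{aligned}
0&\le M_{t-1}(y_t+h)-L_t(y_t+h)\\
&=M_{t-1}(y_t)-f(y_t)+\langle z_t-z_{t-1},h\rangle+\tfrac12\|h\|^2\\
&\le\tfrac12\|y_t-y_{t-1}\|^2-\tfrac12\|h\|^2.
\end{aligned}$$
Thus $\|h\|\le3.5\rho r$.

On $\operatorname{supp}x_{t+1}$ we have $|z_{t,i}|>\lambda$. On $\operatorname{supp}x_t$ we have $|z_{t,i}|+|h_i|\ge|z_{t-1,i}|>\lambda$. So throughout the union of these supports,
$$\min(|z_{t,i}|,\lambda)+|h_i|\ge\lambda.$$
If the union contained a set $J$ of size $k$, the triangle inequality would give
$$\Big(\sum_{i\in J}\min(|z_{t,i}|,\lambda)^2\Big)^{1/2}\ge r-\|h\|\ge(1-3.5\rho)r.$$
This contradicts (13), and proves (A$_{t+1}$).

### Step 5: the potential contracts

Fix a $k$-sparse $u$ and let $\bar u=(1-\theta)x_t+\theta u$. By (6) and strong convexity of $P$,
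$$F_t(x_{t+1})\le P(x_{t+1})\le P(\bar u)-\tfrac12\|\bar u-x_{t+1}\|^2.$$
By convexity of $L_t+\lambda\|\cdot\|_1$, and (6) at $x_t$ and $u$,
$$P(\bar u)\le(1-\theta)F_t(x_t)+\theta F_t(u)-\frac{\theta\alpha}2\|u-y_t\|^2+\frac12\|\bar u-y_t\|^2.$$
Neither inequality requires $\bar u$ to be sparse.

The definition of $v_{t+1}$ and identity (8) give
$$\bar u-x_{t+1}=\theta(u-v_{t+1}),\qquad\bar u-y_t=\theta\big[(1-q)(u-v_t)+q(u-y_t)\big].$$
Since $\theta^2(1-q)=(1-\theta)c$ and $\theta q\le\alpha$, convexity of the squared norm gives
$$\|\bar u-y_t\|^2\le(1-\theta)c\|u-v_t\|^2+\theta\alpha\|u-y_t\|^2.$$
Combining these estimates with (B$_t$),
$$2\big(F_t(x_{t+1})-F_t(u)\big)+\theta^2\|v_{t+1}-u\|^2\le(1-\theta)\rho^2r^2.$$

It remains to account for the change of penalty. We have $F_{t+1}=(1-\eta)F_t+\eta\phi$. Since $\phi\ge0$, (6) and (12) give $2(\phi(x_{t+1})-\phi(u))\le r^2$. So the left side of (B$_{t+1}$) is at most
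$$\big[(1-\eta)(1-\theta)\rho^2+\eta\big]r^2\le(1-\eta)^2\rho^2r^2=\rho^2r_{t+1}^2.$$
The inequality holds because $\rho^2(1-\eta)(\theta-\eta)=2\eta(1-\eta)(1-\rho^2/2)\ge\eta$. This completes the induction.

### Conclusion

The algorithm records a candidate at iteration $T$, and (12) gives
$$f(H_kz_T)\le M_T(H_kz_T)\le r_T^2/2\le\kappa G\rho^{-3}e^{-2\eta T}\le\varepsilon.$$
Since $1/\eta=O(\delta^{-2}\sqrt\kappa)$, Theorem 2 follows. ∎

## 6. Proof of Theorem 4

We combine a flat linear term with a sparse direction of low curvature, as do the instances of [LMW26]. Here the direction is hidden from the oracle by confining its effect to a cone.

### Construction

Put
$$\zeta=\frac\delta5,\qquad b=\frac\zeta{3\kappa},\qquad\xi=\sqrt{\zeta b},\qquad\mu=1+\frac{\kappa-1}{1+\zeta}.$$
Then $\xi^2\le b\le\xi\le1$, $\xi^2=8p$, and $\kappa/(1+\zeta)\le\mu\le\kappa$.

For a set $S\subseteq[n]$ of size $s$, define
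$$v=\mathbf 1_S/\sqrt s,\qquad B=b\,vv^\top+\xi(I-vv^\top),\qquad\ell(x)=\langle v,x\rangle-\|Bx\|,$$
$$f_0(x)=\frac\mu2\|x\|^2-\langle\mathbf 1,x\rangle,\qquad f_S(x)=f_0(x)-\frac{\mu-1}{2(1+\xi^2)}\,\ell(x)_+^2.$$
The function $f_S$ is $C^1$. Wherever $\ell(x)\le0$, its value and gradient agree with those of $f_0$.

### Conditioning

On the open convex set $\{\ell>0\}$, we have $\|Bx\|\ge b\langle v,x\rangle\ge b\,\ell(x)>0$ and
$$\nabla\ell=v-\frac{B^2x}{\|Bx\|},\qquad0\preceq-\nabla^2\ell\preceq\frac{\xi^2I}{\|Bx\|}.$$
Since $\langle v,B^2x\rangle=b^2\langle v,x\rangle>0$ there, we get $\|\nabla\ell\|^2\le1+\xi^2$. Hence
$$-\zeta I\preceq\nabla^2(\ell^2/2)=\nabla\ell\,\nabla\ell^\top+\ell\,\nabla^2\ell\preceq(1+\xi^2)I.$$
So on this set, the Hessian of $f_S$ lies between $I$ and $(\mu+(\mu-1)\zeta)I=\kappa I$.

Any line meets $\{\ell>0\}$ in an interval, outside which $f_S=f_0$. Along each line, $f_S$ is therefore $C^1$ and piecewise $C^2$, with second derivative in $[1,\kappa]$. This proves (2) globally.

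### A successful output must satisfy $\ell>0$

We have $(1-b)^2/(1+\xi^2)\ge1-3b$. So for $t\ge0$,
$$f_S(tv)\le\frac{1+3b(\mu-1)}2t^2-t\sqrt s\le\frac{1+\zeta}2t^2-t\sqrt s.$$
Thus $f^*\le-s/(2(1+\zeta))<0$. On the other hand, a $k$-sparse $x$ with $\ell(x)\le0$ has
$$f_S(x)=f_0(x)\ge-\frac k{2\mu}\ge-\frac{(1-\delta)(1+\zeta)s}2\ge(1-\delta)(1+\zeta)^2f^*>\Big(1-\frac\delta2\Big)f^*.$$
The last step uses $(1+\zeta)^2\le1+\delta/2$. Since $f_S(0)=0$, such an $x$ fails the required guarantee.

### A fixed point rarely satisfies $\ell>0$

Choose $S$ uniformly at random and fix $x$. Since $\ell(0)=0$ and $\ell$ is positively homogeneous, we may assume $\|x\|=1$.

If $\ell(x)>0$, then $t=\langle v,x\rangle$ satisfies $t>\xi\sqrt{1-t^2}$, so $t>\xi/\sqrt2=2\sqrt p$. Let $J=\{i:x_i^2>p/s\}$, so that $|J|\le s/p$. By Cauchy–Schwarz,
$$t\le\sqrt p+\sqrt{|S\cap J|/s}.$$
Hence $\ell(x)>0$ forces $|S\cap J|\ge j:=\lceil ps\rceil$. A union bound gives
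$$\Pr_S[\ell(x)>0]\le\binom sj\Big(\frac{|J|}n\Big)^j\le\Big(\frac{es}{p^2n}\Big)^j. \tag{15}$$

### Conclusion

Fix the algorithm's random bits and run it on $f_0$. Its queries and its output form a list of at most $N+1$ points that does not depend on $S$. If $\ell\le0$ at all these points, then the run on $f_S$ is identical and fails.

By (15), the success probability averaged over $S$ and the random bits is at most $(N+1)(es/(p^2n))^j$. It must be at least $1/2$, which proves the bound.

For $n\times n$ matrices, take $v=\operatorname{diag}(\mathbf 1_S)/\sqrt s$, regard $B$ as an operator on the space of matrices, and replace $\langle\mathbf 1,x\rangle$ by $\operatorname{tr}x$. A matrix of rank at most $k$ has $\operatorname{tr}x\le\sqrt k\|x\|$, so $f_0(x)\ge-k/(2\mu)$ still holds. The proof of (15) applies to the diagonal entries of $x$, and the rest is unchanged. ∎
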